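\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setlist{leftmargin=1.2cm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\w}{\mathbin{\mathsf{w}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Closed pairs give the optimal noetherian form of a topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janelidze and van Niekerk characterized the noetherian forms having an exact join decomposition, and deduced that a topos has exactly one such form, which embeds in all its other noetherian forms. We give a short, self-contained proof of both results. A form of closed pairs exists over every orean factorization and embeds in every compatible noetherian form. The conditions in the characterization are the noetherian axioms for this form, read in components.
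\end{abstract}

\maketitle

\section*{Introduction}

Noetherian forms provide a self-dual setting for the isomorphism theorems and the diagram lemmas of homological algebra \cite{GJ19}, continuing a programme begun by Mac~Lane \cite{M50}. The basic example assigns to each group its lattice of subgroups. Over the category of sets, neither subsets nor equivalence relations give a noetherian form. Janelidze and van Niekerk \cite{JvN} discovered that a combination of the two does: one takes equivalence relations with at most one marked class. They isolated a property of this form, that of having an `exact join decomposition', and determined which factorization systems come from noetherian forms with this property. They showed that such a form is determined by its factorization system, and that it is `optimal': it embeds in every noetherian form having that system. Finally, they showed that every topos has such a form.

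In \cite{JvN} the characterization rests on a theory of closure operators and decompositions of forms, a number of identities for `Wyler joins', and a restricted modular law. Its two directions are proved by separate computations, and the proof of optimality is sketched. Small toposes are reached by translating the characterization into diagram conditions and transporting these from sets by a representation theorem of Freyd \cite{F72}. The intrinsic verification for an arbitrary topos is left to the reader.

There is now a second route to the existence of a noetherian form over a topos. The dual of a topos is ideally exact \cite{GJ23}, and Dayaram, Janelidze and van Niekerk \cite{DJvN} obtain noetherian forms for well-powered ideally exact categories from van Niekerk's theorem on monadic functors. This route relies on the theory of semi-abelian categories, and it does not by itself give the characterization, uniqueness or optimality. Exact join decompositions and optimality have recently been used in \cite{J26} and \cite{DJK}, respectively.

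In this paper we prove the characterization, uniqueness, optimality and the result for arbitrary toposes directly from the definitions. The statements, the form $G$ of closed pairs and its comparison map into a noetherian form are all due to \cite{JvN}. Our contribution is the argument. We construct $G$ and prove that the comparison map is full \emph{before} imposing any of the conditions of the characterization. Fullness then gives both uniqueness and optimality, and a single computation in $G$ shows that the conditions are necessary and sufficient. The only results we quote are the standard properties of toposes listed in Section~5.

Section~1 recalls the definitions and Section~2 proves the few facts we need about factorizations. Section~3 studies $G$. Sections~4 and~5 derive the general theorems and the theorem on toposes. Section~6 summarizes the simplifications.

\tableofcontents

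\section{Forms}

\subsection*{Orean and noetherian forms} We use the terminology of \cite{JvN}, and the notation of \cite{DJvN} for direct and inverse images.

\begin{definition}
A \emph{form} over a category $\mathbb{C}$ is a faithful amnestic functor into $\mathbb{C}$. The objects over $X$ are the \emph{clusters} in $X$. For $f\colon X\to Y$, we write $K\le_f L$ when $f$ lifts to a morphism $K\to L$. These relations determine the form, and for $f=1_X$ we get a partial order $\le$.

An \emph{operator} $\tau$ between forms over $\mathbb{C}$ sends clusters in each object to clusters in the same object, so that $K\le_f L$ implies $\tau K\le_f\tau L$. It is \emph{full} if the converse also holds. A \emph{subform} is a selection of clusters with the inherited relations.
\end{definition}

By antisymmetry a full operator is injective, so it is an isomorphism onto a subform.

\begin{definition}
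A form is \emph{orean} if the clusters in each object constitute a bounded lattice, and there are maps $f_!$ and $f^*$, depending functorially on $f$, with
\[f_!K\le L\iff K\le_f L\iff K\le f^*L.\]
Put $\im f=f_!\top$ and $\ker f=f^*\bot$. Clusters of these two kinds are called \emph{conormal} and \emph{normal}, respectively. The form is \emph{conormal} (\emph{normal}) if all its clusters are.

An \emph{embedding} of a cluster $K$ is a morphism $\iota_K$ with image $K$ through which every $f$ with $\im f\le K$ factors uniquely. Dually, a \emph{projection} of $K$ is a morphism $\pi_K$ with kernel $K$ through which every $f$ with $K\le\ker f$ factors uniquely.
\end{definition}

Embeddings are monomorphisms and projections are epimorphisms. Both are unique up to isomorphism. An identity morphism is an embedding of $\top$ and a projection of $\bot$. We use freely the laws of an adjunction, as well as $f_!\im g=\im(fg)$ and $g^*\ker f=\ker(fg)$.

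\begin{definition}
An orean form is \emph{noetherian} if the following hold.
\begin{itemize}
\item[(N1)] $f^*f_!K=K\vee\ker f$ and $f_!f^*L=L\wedge\im f$.
\item[(N2)] Every morphism $f$ factors as $f=\iota_{\im f}\circ\pi_{\ker f}$.
\item[(N3)] Binary joins of normal clusters are normal, and binary meets of conormal clusters are conormal.
\end{itemize}
A noetherian form is \emph{optimal} if it is isomorphic to a subform of every noetherian form having the same embeddings and projections.
\end{definition}

\begin{remark}\label{restricted}
As noted in \cite{J14}, it suffices to check (N1) for $K\ge\ker f$ and $L\le\im f$, where it reads $f^*f_!K=K$ and $f_!f^*L=L$. Indeed, $f_!(K\vee\ker f)=f_!K$ and $f^*(L\wedge\im f)=f^*L$ always hold.
\end{remark}

\subsection*{Exact join decompositions} We spell out the definition from \cite{JvN}. Superscripts on $\im$ and $\ker$ indicate the form in which they are computed.

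\begin{definition}\label{ejd}
An \emph{exact join decomposition} of an orean form $F$ consists of a conormal orean subform $F_\s$ and a normal orean subform $F_\e$, called its \emph{components}, and operators $\tau_\s\colon F\to F_\s$ and $\tau_\e\colon F\to F_\e$ left inverse to the inclusions, such that:
\begin{itemize}
\item $K=\tau_\s K\vee\tau_\e K$ for every cluster $K$ of $F$;
\item $\tau_\s$ and $\tau_\e$ both preserve images and kernels of morphisms;
\item $\im^\s f=\im^F f$ and $\ker^\e f=\ker^F f$ for every morphism $f$.
\end{itemize}
\end{definition}

The definition in \cite{JvN} also asks for an image-preserving operator $F_\s\to F_\e$ and a kernel-preserving operator $F_\e\to F_\s$. The restrictions of $\tau_\e$ and $\tau_\s$ are such operators.

\section{Orean factorizations}

\subsection*{Definition and basic facts} An orean factorization records the subobjects and the quotients of a factorization system as two separate forms. The facts in this subsection are known \cite{JvN,DJvN}, and we include their proofs.

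\begin{definition}
An \emph{orean factorization} is a pair $(F_\s,F_\e)$, consisting of a conormal orean form and a normal orean form over $\mathbb{C}$, such that every morphism $f$ factors as
\begin{equation}\label{fact}
f=me,\quad m\text{ an $F_\s$-embedding of }\im^\s f,\quad e\text{ an $F_\e$-projection of }\ker^\e f.
\end{equation}
\end{definition}

Duality exchanges the roles of $F_\s$ and $F_\e$.

\begin{lemma}\label{classes}
Let $F_\s,F_\e$ be any orean forms for which the factorizations \eqref{fact} exist; for instance, both may be the same noetherian form. Then $f$ is an $F_\s$-embedding if and only if $\ker^\e f=\bot$. Dually, $f$ is an $F_\e$-projection if and only if $\im^\s f=\top$.
\end{lemma}

\begin{proof}
By uniqueness of embeddings and of projections, each of the first two conditions says that $e$ in \eqref{fact} is invertible.
\end{proof}

\begin{convention}
Throughout Sections~2 and~3, $(F_\s,F_\e)$ is an orean factorization. The letters $A,B,U$ denote $F_\s$-clusters and $R,S,T$ denote $F_\e$-clusters. Each operation is computed in the form to which its arguments belong. Unless another form is named, `embedding' refers to $F_\s$ and `projection' to $F_\e$.
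\end{convention}

\begin{lemma}\label{alpha}
We have $m^*m_!A=A$ for every embedding $m$, and $e_!e^*R=R$ for every projection $e$. The formulas
\[\alpha(\im^\s f)=\im^\e f,\qquad \beta(\ker^\e f)=\ker^\s f\]
define operators $\alpha\colon F_\s\to F_\e$ and $\beta\colon F_\e\to F_\s$, with $\alpha f_!=f_!\alpha$ and $\beta f^*=f^*\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{classes}, $\ker^\e(m\iota_A)=\iota_A^*\bot=\bot$, so $m\iota_A$ is an embedding of $m_!A$. For $B=m^*m_!A\ge A$ we have $m_!B\le m_!A$, so $m\iota_B$ factors through $m\iota_A$. Cancelling $m$ gives $B\le A$. Dually, $e_!e^*R=R$. In particular, $\im^\e e=e_!e^*\top=\top$.

If $\im^\s g\le\im^\s f$ and $f=me$ as in \eqref{fact}, then $g$ factors through $m$, whence $\im^\e g\le\im^\e m=\im^\e f$. So $\alpha$ is well defined and monotone. It commutes with $f_!$ because $f_!\im g=\im(fg)$ in both forms, and hence it is an operator. The claims on $\beta$ are dual.
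\end{proof}

\subsection*{Wyler joins} The \emph{Wyler join} \cite{JvN} of $A$ and $R$ is $A\w R=p^*p_!A$, where $p=\pi_R$. All that we need about it comes from one identity, which also shows that the choice of $p$ is immaterial.

\begin{lemma}\label{wyler}
For every morphism $f$, we have $f^*f_!A=A\w\ker^\e f$. Moreover, $A\w R$ is monotone in both arguments, and
\begin{gather}
A\le A\w R=(A\w R)\w R,\qquad A\w\bot=A,\qquad \bot\w R=\beta R,\notag\\
f^*(f_!A\w S)=A\w f^*S.\label{W}
\end{gather}
\end{lemma}

\begin{proof}
With $f=me$ as in \eqref{fact}, Lemma~\ref{alpha} gives $f^*f_!A=e^*m^*m_!e_!A=e^*e_!A$, which is the identity. Applied to $\pi_Sf$, whose kernel is $f^*S$, it becomes \eqref{W}. If $R\le S$, then $\pi_S=h\pi_R$ for some $h$, and $A\w R\le A\w S$ follows from $h^*h_!\ge\mathrm{id}$. The rest is immediate from the definition.
\end{proof}

\section{The form of closed pairs}

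\subsection*{Construction} Here we show that closed pairs constitute an orean form, with no further assumption on the factorization.

\begin{definition}
A pair $(A,R)$ of clusters in the same object is \emph{closed} if
\[A\w R=A\quad\text{and}\quad\alpha A\le R.\]
The form $G$ has the closed pairs as clusters, with $(A,R)\le_f(B,S)$ when $A\le_f B$ and $R\le_f S$.
\end{definition}

\begin{example}
For subsets and equivalence relations of sets, the first condition says that $A$ is a union of $R$-classes, and the second that any two elements of $A$ are related. So $A$ is either empty or a single $R$-class.
\end{example}

\begin{lemma}\label{orean}
The form $G$ is orean. Its top clusters, meets and inverse images are computed componentwise, and
\begin{equation}\label{direct}
f_!(A,R)=(f_!A\w f_!R,\ f_!R).
\end{equation}
\end{lemma}

\begin{proof}
Given any pair $(A,R)$, put $T=\alpha A\vee R$ and $p=\pi_T$. Since $p_!(A\w T)=p_!A$ and $\alpha$ commutes with $p_!$, we have
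\[p_!\alpha(A\w T)=p_!\alpha A\le p_!T=\bot.\]
Thus $\alpha(A\w T)\le T$, and $(A\w T,T)$ is closed. It is the least closed pair above $(A,R)$: if $(B,S)$ is another, then $T\le S$, and so $A\w T\le B\w S=B$. The closed pairs in an object are therefore the fixed points of a closure operator on a bounded lattice. Hence they constitute a bounded lattice, with the inherited top and meets.

If $(B,S)$ is closed, then so is $(f^*B,f^*S)$, since by \eqref{W} and Lemma~\ref{alpha},
\[f^*B\w f^*S=f^*(f_!f^*B\w S)\le f^*B,\qquad f_!\alpha f^*B=\alpha f_!f^*B\le\alpha B\le S.\]
So the componentwise $f^*$ restricts to closed pairs. Its left adjoint sends $(A,R)$ to the least closed pair above $(f_!A,f_!R)$. This is \eqref{direct}, because $\alpha f_!A=f_!\alpha A\le f_!R$.
\end{proof}

\subsection*{Comparison with a noetherian form} A noetherian form $F$ is \emph{compatible} with $(F_\s,F_\e)$ if its embeddings are exactly those of $F_\s$ and its projections are exactly those of $F_\e$. We show that every such $F$ contains a copy of $G$.

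\begin{lemma}\label{hat}
Let $F$ be a compatible noetherian form. Then $\im^\s f\mapsto\im^F f$ defines an isomorphism $A\mapsto\widehat A$ from $F_\s$ to the subform of conormal clusters of $F$, with $\widehat{f_!A}=f_!\widehat A$. Dually, $\ker^\e f\mapsto\ker^F f$ defines an isomorphism $R\mapsto\widehat R$ from $F_\e$ to the subform of normal clusters of $F$.
\end{lemma}

\begin{proof}
Write $f=me$ as in \eqref{fact}. Lemma~\ref{classes}, applied to $F$, gives $\im^F e=\top$, so $\im^F f=\im^F m$. Hence both $\im^\s g\le\im^\s f$ and $\im^F g\le\im^F f$ say that $g$ factors through $m$. The map is thus well defined, and it preserves and reflects the order. It commutes with direct images as in Lemma~\ref{alpha}, so it is a full operator.
\end{proof}

\begin{theorem}\label{comparison}
For every compatible noetherian form $F$, the formula
\[j(A,R)=\widehat A\vee\widehat R\]
defines a full operator $j\colon G\to F$.
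\end{theorem}

\begin{proof}
By Lemma~\ref{hat}, $j$ is an operator. Suppose that $j(A,R)\le_f j(B,S)$. Put $p=\pi_S$, $g=pf$ and $U=p_!B$. Then $\alpha U=p_!\alpha B\le p_!S=\bot$ and, as $\widehat S=\ker^F p$,
\[g_!\widehat A\vee g_!\widehat R\ \le\ p_!(\widehat B\vee\widehat S)=\widehat U.\]
From $g_!\widehat A\le\widehat U$ we get $p_!f_!A\le p_!B$, that is, $f_!A\le B\w S=B$.

It remains to show that $g_!\widehat R=\bot$, for this means $R\le\ker^\e g=f^*S$. Write $g=me$ as in \eqref{fact}. By (N3), $\widehat R\vee\ker^F e$ is the kernel of some morphism. This morphism factors through $e$, say as $he$. Put $N=\ker^F h$. Then (N1) and $\im^F e=\top$ give
\[e_!\widehat R=e_!\ker^F(he)=e_!e^*N=N.\]
By (N3) again, $\widehat U\wedge\im^F m$ is conormal, so it has an embedding, which is of the form $mv$. The cluster $g_!\widehat R=m_!N$ lies below this meet. Hence (N1) and $\ker^F m=\bot$ give
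\[g_!\widehat R=(mv)_!(mv)^*m_!N=(mv)_!v^*N.\]
Now $\im^\s(mv)\le U$, so $\im^\e(mv)\le\alpha U=\bot$, that is, $\ker^\e(mv)=\top$. By Lemma~\ref{hat}, every normal cluster in the domain of $v$ therefore lies below $\ker^F(mv)$. In particular $v^*N=\ker^F(hv)$ does, and so $g_!\widehat R=\bot$.
\end{proof}

\subsection*{The axioms in components} We now determine when $G$ is noetherian. The following are the conditions of the characterization theorem in \cite{JvN}.
\begin{itemize}
\item[(C1)] $A\w\alpha A=A$ for all $A$.
\item[(C2)] $\alpha\beta R\le R$ for all $R$.
\item[(C3)] $\alpha$ preserves binary meets.
\item[(C4)] $F_\e$ satisfies (N1).
\item[(C5)] $(f_!f^*A)\w R=A$ whenever $(A,R)$ is closed, $A\le\im^\s f$ and $R\le\im^\e f$.
\end{itemize}
The refined version of that theorem uses two variants.
\begin{itemize}
\item[(C2$'$)] $\alpha\bot=\bot$ in every object.
\item[(C5$'$)] $(e_!e^*A)\w\alpha A=A$ for every projection $e$ and every $A$ in its codomain.
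\end{itemize}

\begin{lemma}\label{standard}
Conditions (C2) and (C2$'$) are equivalent. Conditions (C1) and (C2) both hold if and only if, for all $f$,
\begin{equation}\label{std}
\im^G f=(\im^\s f,\im^\e f)\quad\text{and}\quad\ker^G f=(\ker^\s f,\ker^\e f).
\end{equation}
\end{lemma}

\begin{proof}
Every $A$ is some $\im^\s f$, and then $\im^G f=(A\w\alpha A,\alpha A)$ by \eqref{direct}. So the image formula is (C1).

Every $R$ is some $\ker^\e f$, so the kernel formula makes $(\beta R,R)$ closed, which gives (C2). Taking $R=\bot$ in (C2) gives (C2$'$). Finally, (C2$'$) makes $(\bot,\bot)$ closed, and the kernel formula follows since inverse images are componentwise.
\end{proof}

\begin{lemma}\label{axioms}
Suppose that \eqref{std} holds. Then:
\begin{itemize}
\item[(i)] $G$ satisfies (N2) and has an exact join decomposition with components isomorphic to $F_\s$ and $F_\e$;
\item[(ii)] $G$ satisfies (N3) if and only if (C3) holds;
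\item[(iii)] $G$ satisfies (N1) if and only if (C4) and (C5) hold.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\gamma A=(A,\alpha A)$ and $\nu R=(\beta R,R)$. By \eqref{std}, $\im^G f=\gamma\im^\s f$ and $\ker^G f=\nu\ker^\e f$, so these are the conormal and the normal clusters of $G$. A closed pair $(B,S)$ satisfies $\alpha B\le S$ and $\beta S=\bot\w S\le B$. As $\alpha$ and $\beta$ are operators, it follows that
\begin{equation}\label{adj}
\gamma A\le_f(B,S)\iff A\le_f B,\qquad \nu R\le_f(B,S)\iff R\le_f S.
\end{equation}

(i) By \eqref{adj}, $\gamma$ and $\nu$ are full operators. Hence images compare in $G$ as in $F_\s$, and kernels compare in $G$ as in $F_\e$. So \eqref{fact} is a factorization as required in (N2). Take as components the subforms $\gamma F_\s\cong F_\s$ and $\nu F_\e\cong F_\e$, with $\tau_\s(A,R)=\gamma A$ and $\tau_\e(A,R)=\nu R$. By \eqref{adj}, $(A,R)=\gamma A\vee\nu R$. The other two requirements of Definition~\ref{ejd} restate \eqref{std}.

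(ii) By \eqref{adj}, $\nu R\vee\nu S=\nu(R\vee S)$ is always normal. The meet $\gamma A\wedge\gamma B=(A\wedge B,\alpha A\wedge\alpha B)$ is conormal exactly when $\alpha(A\wedge B)=\alpha A\wedge\alpha B$.

(iii) By \eqref{direct} and \eqref{W},
\[f^*f_!(A,R)=(A\w f^*f_!R,\ f^*f_!R),\qquad f_!f^*(A,R)=(f_!f^*A\w f_!f^*R,\ f_!f^*R).\]
By Remark~\ref{restricted}, (N1) says that the first pair is $(A,R)$ when $(A,R)\ge\ker^G f$, and the second is $(A,R)$ when $(A,R)\le\im^G f$. In the second components this is (C4), because every $R\ge\ker^\e f$ occurs in $\nu R\ge\ker^G f$, and every $R\le\im^\e f$ occurs in $\nu R\le\im^G f$. Given (C4), the first components read $A\w R=A$, which is true, and $(f_!f^*A)\w R=A$, which is (C5).
\end{proof}

\section{Noetherian forms with exact join decomposition}

\subsection*{Characterization and uniqueness} The next theorem combines the characterization theorem in Section~5 of \cite{JvN} with the refinement that follows it there.

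\begin{theorem}\label{main}
For a pair $(F_\s,F_\e)$ of forms over a category $\mathbb{C}$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] Some noetherian form over $\mathbb{C}$ has an exact join decomposition with components isomorphic to $F_\s$ and $F_\e$.
\item[(b)] $(F_\s,F_\e)$ is an orean factorization satisfying (C1)--(C5).
\item[(c)] $(F_\s,F_\e)$ is an orean factorization satisfying (C2$'$), (C3), (C4) and (C5$'$).
\end{itemize}
Every noetherian form as in (a) is isomorphic to the form $G$ of closed pairs.
\end{theorem}

\begin{proof}
(b)$\implies$(a): By Lemmas~\ref{standard} and~\ref{axioms}, $G$ is such a form.

(a)$\implies$(b): Let $F$ be such a form. Since (b) is invariant under isomorphisms, we may assume that its components are $F_\s$ and $F_\e$. From $\im^\s=\im^F$ we see that $F_\s$ consists of the conormal clusters of $F$, and has the same embeddings and direct images as $F$. The dual holds for $F_\e$. So, by (N2), $(F_\s,F_\e)$ is an orean factorization with which $F$ is compatible, and the maps of Lemma~\ref{hat} are the inclusions.

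For a cluster $K$ of $F$, put $A=\tau_\s K$ and $R=\tau_\e K$, so that $K=A\vee R$ in $F$. We claim that $(A,R)$ is closed. First,
\[\alpha A=\im^\e\iota_A=\tau_\e\im^F\iota_A=\tau_\e A\le\tau_\e K=R.\]
Next, $A\w R$ and $A$ have the same direct image along $\pi_R$, so (N1) gives $A\w R\le A\vee R=K$ in $F$. Applying $\tau_\s$ yields $A\w R\le A$.

Thus $\tau=(\tau_\s,\tau_\e)$ is an operator $F\to G$ with $j\tau=\mathrm{id}$. Since $j$ is injective by Theorem~\ref{comparison}, $\tau$ is an isomorphism. This proves the last assertion, and shows that $G$ is noetherian. As $\tau_\s$ and $\tau_\e$ preserve images and kernels, \eqref{std} holds. Lemmas~\ref{standard} and~\ref{axioms} now give (C1)--(C5).

(b)$\implies$(c): We have (C2$'$) by Lemma~\ref{standard}. For (C5$'$), apply (C5) to $f=e$ and the closed pair $(A,\alpha A)$; both images of $e$ are $\top$.

(c)$\implies$(b): Lemma~\ref{standard} gives (C2), and (C1) is the case $e=1$ of (C5$'$). For (C5), write $f=me$ as in \eqref{fact} and put $A'=m^*A$. Since $\iota_A$ factors through $m$, the cluster $A$ is a direct image along $m$, so $A=m_!A'$. By \eqref{W}, $B\w T\le B\w m^*m_!T=m^*(m_!B\w m_!T)$, that is, $m_!(B\w T)\le m_!B\w m_!T$ for all $B,T$. Hence
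\[A=m_!\bigl((e_!e^*A')\w\alpha A'\bigr)\le(f_!f^*A)\w\alpha A\le(f_!f^*A)\w R\le A\w R=A.\qedhere\]
\end{proof}

\subsection*{Optimality} This now needs no further computation.

\begin{theorem}\label{optimal}
Every noetherian form having an exact join decomposition is optimal.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and its proof, such a form is compatible with its pair of components and isomorphic to their form $G$ of closed pairs. Any noetherian form with the same embeddings and projections is also compatible with this pair, so Theorem~\ref{comparison} applies to it.
\end{proof}

\section{Toposes}

\subsection*{The optimal form of a topos} We use the following standard properties of an elementary topos (see \cite[Chapters A1, A2 and D1]{Joh}).
\begin{itemize}
\item[(T1)] It is a coherent category: it has finite limits, and pullback-stable images and finite unions of subobjects. Thus arguments with elements that use only equality, finite conjunctions and disjunctions, and $\exists$ are valid in it.
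\item[(T2)] It has coequalizers, and every equivalence relation is the kernel pair of its coequalizer.
\item[(T3)] Every epimorphism is the coequalizer of its kernel pair. In particular, a morphism that is both monic and epic is invertible.
\end{itemize}

\begin{theorem}\label{topos}
Every elementary topos has a noetherian form with an exact join decomposition. This form is unique up to isomorphism, and it is isomorphic to a subform of every noetherian form over the topos. Its clusters in $X$ are the pairs $(A,R)$, where $R$ is an equivalence relation on $X$ and $A$ is an $R$-saturated subobject of $X$ with $A\times A\subseteq R$.
\end{theorem}

\begin{proof}
Let $F_\s$ be the form of subobjects and $F_\e$ the form of equivalence relations, with inverse images given by pullback along $f$ and $f\times f$, respectively. By (T1), $F_\s$ is a conormal orean form whose embeddings are the monomorphisms. By (T2), each relation generates an equivalence relation, namely the kernel pair of its coequalizer. This provides joins and direct images in $F_\e$, which is therefore orean. The cluster $\ker^\e f$ is the kernel pair of $f$. So, by (T2) and (T3), $F_\e$ is normal and its projections are the epimorphisms. Image factorizations then make $(F_\s,F_\e)$ an orean factorization, and $A\w R=\{x\mid\exists a\in A,\ xRa\}$.

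We check Theorem~\ref{main}(c), writing $\Delta$ for a diagonal. Let $f\colon X\to Y$ have image $A$. For an equivalence relation $R\supseteq\ker^\e f$ on $X$, we claim that
\begin{equation}\label{eq}
f_!R=\Delta\cup(f\times f)(R)\quad\text{and}\quad f^*f_!R=R.
\end{equation}
The union is reflexive and symmetric. It is transitive because $x_1Rx_2$, $fx_2=fx_3$ and $x_3Rx_4$ imply $x_1Rx_4$. So it is $f_!R$. If $(fx,fx')$ belongs to it, then either $fx=fx'$, or $fx=fx_1$ and $fx'=fx_2$ for some $x_1Rx_2$. In both cases $xRx'$, which proves the claim.

Taking $R=X\times X$ in \eqref{eq} gives
\[\alpha A=\im^\e f=\Delta\cup(A\times A).\]
Taking $R=f^*S$ gives $f_!f^*S=\Delta\cup(S\cap(A\times A))=S\cap\im^\e f$. With \eqref{eq} and Remark~\ref{restricted}, this proves (C4). The formula for $\alpha$ gives (C2$'$) and, by distributivity, (C3). It also gives $A\w\alpha A=A$. Since $e_!e^*A=A$ for an epimorphism $e$, (C5$'$) follows. Hence $G$ is a noetherian form with an exact join decomposition, and its clusters are as stated.

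Finally, let $F$ be any noetherian form over the topos. In the (N2)-factorization of a monomorphism, the projection is both monic and epic, so it is invertible. Thus the embeddings of $F$ are exactly the monomorphisms and, dually, its projections are exactly the epimorphisms. So $F$ is compatible with $(F_\s,F_\e)$, and $G$ is isomorphic to a subform of $F$ by Theorem~\ref{comparison}. If $F$ has an exact join decomposition, then its components are its subforms of conormal and of normal clusters. These are isomorphic to $F_\s$ and $F_\e$ by Lemma~\ref{hat}, so $F\cong G$ by Theorem~\ref{main}.
\end{proof}

\begin{remark}
Only (T1)--(T3) were used, so Theorem~\ref{topos} holds for every pretopos with coequalizers.
\end{remark}

\section{Conclusion}

The proof differs from that of \cite{JvN} in four places.
\begin{itemize}
\item In \cite{JvN}, the closure of a pair is $(A\w R,\alpha A\vee R)$, and the conditions of the theorem are used to prove idempotence. Enlarging $R$ first and saturating $A$ afterwards gives a closure that needs no conditions (Lemma~\ref{orean}).
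\item Because $G$ always exists, the conditions can be read off from it (Lemmas~\ref{standard} and~\ref{axioms}). This one computation proves both necessity and sufficiency.
\item Theorem~\ref{comparison} replaces the modular-law argument of \cite{JvN}, which compares clusters in one object. It treats all the relations $\le_f$ at once, and gives both uniqueness and optimality. It holds even when $G$ is not noetherian.
\item For a topos, the conditions follow from the single formula \eqref{eq}. Neither a representation theorem nor the diagrammatic translation in Section~6 of \cite{JvN} is needed, and we have not reproved that translation.
\end{itemize}

\end{document}
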